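\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\ten}{{\bf 10}}
\newcommand{\five}{{\bf 5}}
\newcommand{\fbar}{{\bf \bar 5}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf (#1)}\ \itshape}{\par\medskip}

\title{Chiral Matter at Multiple Singularities\\ in Four-dimensional F-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend multiple singularity enhancement of $SU(5)$ from six- to four-dimensional F-theory, using the heterotic dual to define the spectrum. We derive the net number of chiral fields on a matter curve with arbitrary vanishing orders and monodromy. The cubic anomaly cancels on this curve alone, identically in the flux, if and only if its deepest enhancement is $E_6$, $E_7$ or $E_8$. The spectra of the associated coset sigma models never occur. On a del Pezzo surface with the universal flux, an $E_7$ curve carries three generations only if it is a $(-1)$-curve on which the singularity is forced by topology. We construct compact models of this kind, with stable bundles and effective five-brane classes, and compute their charged spectrum exactly.
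\end{abstract}

\section{Introduction}

In \cite{MT15}, Mizoguchi and Tani showed that an $SU(5)$ singularity in six-dimensional F-theory can be enhanced at points to $SO(12)$, $E_6$, $E_7$ or $E_8$ without spoiling anomaly cancellation. Ordinary matter loci merge in just the numbers needed to fill the coset $G/(SU(5)\times U(1)^k)$. The motivation was the proposal \cite{M14} to obtain the three families of the Kugo--Yanagida model $E_7/(SU(5)\times U(1)^3)$ \cite{KY} from a single singularity. Enhancements of higher rank had also been studied in \cite{MorTay}, and their resolutions were later examined in \cite{MT24}. These analyses are six-dimensional, and the extension to four dimensions was left open in \cite{MT15}.

In four dimensions the multiple singularity lies along a curve, and chirality comes from flux. For generic spectral covers the spectrum is well understood \cite{Curio,DI,DHOR,HTTWY}. In the local gauge theory, each root on a split matter curve contributes the degree of its flux \cite{BHV,DW}. Local three-generation models have been obtained by unfolding $E_8$ \cite{Bourjaily}, and singular spectral data have been studied in \cite{Gluing,AGK}. A multiple singularity combines several complications. The matter curve is non-reduced, the spectral surface is typically singular along it, and the sheets are permuted by monodromy.

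In this paper we obtain four results.
\begin{enumerate}
\item[(I)] A formula for the chirality on a matter curve with arbitrary vanishing orders.
\item[(II)] A necessary and sufficient condition for such a curve to be anomaly-free by itself. Of the four enhancements of \cite{MT15}, the three exceptional ones satisfy it and $SO(12)$ does not.
\item[(III)] A classification of the $E_7$ curves on del Pezzo surfaces that carry three generations with the universal flux. None of them requires any tuning of the moduli beyond $SU(5)$.
\item[(IV)] Compact models in which all three generations come from one such curve.
\end{enumerate}
Formula (I) also shows that the coset spectrum cannot be carried over literally to four dimensions. In our three-generation models the charged Kugo--Yanagida fields do appear, but with multiplicities proportional to their $U(1)$ charges, and this removes the anomaly of the sigma model.

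As in \cite{MT15}, the physical input is heterotic/F-theory duality. We take the massless matter to be the cohomology of the dual bundle, and the results are proved as statements about that bundle.

In section 2 we describe the geometry. Section 3 contains (I) and (II), and section 4 applies them to the four enhancements and proves (III). The compact models are constructed in section 5. Two longer computations are placed in the appendices.

\section{Multiple singularity enhancement in F-theory in four dimensions}

\subsection{F-theory on an elliptic CY4 and its heterotic dual}

Let $S$ be a smooth projective rational surface, $c_1=c_1(S)$, and $\eta$ a divisor class. Let $B$ be the ${\mathbb P}^1$ bundle over $S$, with fiber coordinate $z$, in which $S=\{z=0\}$ has normal bundle $\eta-6c_1$. We consider the fourfold \cite{MV,FMW,DW}
\begin{equation}
y^2=x^3+fz^4x+gz^6+g'z^7+a_0z^5+a_2z^3x+a_3z^2y+a_4zx^2+a_5xy .
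\label{CY4}
\end{equation}
Here $f,g,g'$ and $a_k$ are sections of $4c_1$, $6c_1$, $12c_1-\eta$ and $\eta-kc_1$. The sections $a_5,a_4,a_3,a_2,a_0$ play the roles of $h_{n+2},H_{n+4},q_{n+6},f_{n+8},g_{n+12}$ in \cite{MT15}. The discriminant begins with a constant times $z^5a_5^4P$, where
\begin{equation}
P=a_0a_5^2-a_2a_3a_5+a_3^2a_4 .
\end{equation}

The heterotic dual is the threefold $\pi:Z\to S$ given by $y^2=x^3+fx+g$. We assume it is smooth and denote its zero section by $\sigma$. The spectral surface is
\begin{equation}
\Sigma:\quad a_0+a_2x+a_3y+a_4x^2+a_5xy=0,\qquad \Sigma\in|5\sigma+\pi^*\eta| .
\end{equation}
We assume that the $a_k$ have no common zero, that $a_5$ and $P$ are not identically zero, and that $\Sigma$ is reduced and irreducible. It may be singular.

Let $\nu:\tS\to\Sigma$ be a finite birational map with $\tS$ Gorenstein. One may always take $\tS=\Sigma$, or the normalization when that is smooth. The map $p=\pi\circ\nu$ is finite and flat of degree five. Let $\omega_p$ be its dualizing line bundle and $r=c_1(\omega_p)$. A line bundle $\cN$ on $\tS$ defines the flux $\gamma$ and the bundle $V$ by
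\begin{equation}
\gamma=c_1(\cN)-\tfrac12 r,\qquad V=q_*(\cN\otimes\cP).
\label{V}
\end{equation}
Here $q:\tS\times_SZ\to Z$ is the projection and $\cP$ is the Poincar\'e sheaf, normalized to be trivial on both zero sections \cite{FMW,FMW2}. The sheaf $\cN\otimes\cP$ is Cohen--Macaulay, so $V$ is locally free of rank five.

On a general fiber $V=\bigoplus_i\cO(t_i-\sigma)$, where $t_1,\dots,t_5$ are the points of $\Sigma$ and $\sum t_i=0$ in the group law. Also $V|_\sigma=p_*\cN$. Hence $\det V$ is trivial exactly when $p_*\gamma=0$, which we impose. The $\ten$'s are counted by $H^1(Z,V)$, the $\fbar$'s by $H^1(Z,\Lambda^2V)$, and their conjugates by the dual bundles. All statements in this paper refer to bundles of the form (\ref{V}).

\subsection{Multiple singularity enhancement along a curve}

Let $C=\{h=0\}\subset S$ be an irreducible curve that is not a component of the discriminant of $Z$. To separate the sheets, let $S'$ be the normalization of $S$ in the Galois closure of the function field of $\Sigma$. There are five maps $\varphi_i:S'\to\tS$, and $t_i=\nu\circ\varphi_i$. Choose a curve $C'\subset S'$ over $C$, with ramification index $e$ and of degree $\delta$ over $C$.

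For a sum $t$ of some of the $t_i$, let $\ord t\in\frac1e{\mathbb Z}_{\ge0}$ be its order of contact with $\sigma$ along $C'$, normalized by $\ord h=1$. We call the $t_i$ and the $t_i+t_j$ ($i<j$) the \emph{weights} of the $\ten$ and the $\fbar$. The curve $C$ is a matter curve if some weight has positive order. The flux on the $i$-th sheet is
\begin{equation}
n_i=\frac1\delta\,\gamma\cdot\varphi_{i*}C',\qquad \sum_{i=1}^5n_i=0 .
\end{equation}
The sum vanishes because $p_*\gamma=0$. Sheets related by monodromy, that is, by the stabilizer of $C'$ in the Galois group, have equal $n_i$.

In the coordinate $s=x/y$ near $\sigma$, the equation of $\Sigma$ is
\begin{equation}
a_0s^5+u\,(a_2s^3+a_3s^2)+u^2(a_4s+a_5)=0,\qquad u=1+O(s^4).
\label{local}
\end{equation}
So the orders of the $t_i$ can be read off from the Newton polygon. The four enhancements of \cite{MT15} are listed in Table 1. Following \cite{MT24}, we call such a curve \emph{complete} if the listed weights have order one and all others have order zero. This holds when the remaining coefficients are generic along $C$.

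\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|l|}
\hline
$G$& coefficients& $\ten$ weights& $\fbar$ weights\\
\hline
$SO(12)$&$a_5=hb_5,\ a_3=hb_3$&$t_1$&$t_2+t_3,\ t_4+t_5$\\
$E_6$&$a_5=h^2b_5,\ a_4=hb_4$&$t_1,t_2$&$t_1+t_2$\\
$E_7$&$a_5=h^3b_5,\ a_4=h^2b_4,\ a_3=hb_3$&$t_1,t_2,t_3$&$t_i+t_j\ (i<j\le3),\ t_4+t_5$\\
$E_8$&$a_k=h^kb_k\ (k=2,3,4,5)$&all five&all ten\\
\hline
\end{tabular}
\caption{Complete multiple singularities and the weights that vanish on them.}
\end{table}

For $E_7$, three sheets have the form $s=\tau_ih+\cdots$, where
\begin{equation}
a_2\tau^3+b_3\tau^2+b_4\tau+b_5=0 .
\label{cubic}
\end{equation}
Completeness requires the $\tau_i$ to be finite and $\tau_i$, $\tau_i+\tau_j$, $\tau_1+\tau_2+\tau_3$ to be nonzero. Equivalently, $a_2b_3b_5(b_3b_4-a_2b_5)$ does not vanish identically on $C$.

\section{Anomaly cancellation in four dimensions}

Let $W$ be $V$, $\Lambda^2V$ or one of their duals, and put $\cF(W)=R^1\pi_*W$. Since $W$ has no section on a general fiber, $\pi_*W=0$. Thus $\cF(W)$ is locally the cokernel of an injective map between vector bundles of equal rank. It is therefore \emph{pure}: it is supported on curves, and no section is supported at a point. The Leray sequence and Serre duality give
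\begin{equation}
h^1(Z,W)=h^0(S,\cF(W)),\qquad h^1(Z,W^\vee)=h^1(S,\cF(W)).
\label{Leray}
\end{equation}

Let $\cF_C(W)\subset\cF(W)$ be the subsheaf of sections supported on $C$. We define the chirality carried by $C$ as
\begin{equation}
\chi_C(W)=\tfrac12\left[\chi(\cF_C(W))-\chi(\cF_C(W^\vee))\right].
\label{def}
\end{equation}
If $C$ meets no other matter curve, then $\cF_C$ is a direct summand. Relative duality, $\cF(W^\vee)={\cal E}xt^1(\cF(W),K_S)$, then shows that (\ref{def}) is exactly the number of zero modes localized on $C$ minus the number of their conjugates. In general, modes can spread through the intersection points, and (\ref{def}) divides the index among the curves in a way that is odd under charge conjugation. We write $\chi_C(\ten)=\chi_C(V)$ and $\chi_C(\fbar)=\chi_C(\Lambda^2V)$.

\begin{claim}{I}
For arbitrary vanishing orders and monodromy,
\begin{equation}
\chi_C(\ten)=\sum_i n_i\ord t_i,\qquad
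\chi_C(\fbar)=\sum_{i<j}(n_i+n_j)\ord(t_i+t_j).
\label{chi}
\end{equation}
Moreover, the sum of $\chi_C(W)$ over all curves is $h^1(W)-h^1(W^\vee)$.
\end{claim}

The proof is given in appendix A. It uses only the generic point of $C$, so the singularities of $C$ and its intersections with other matter curves need no separate treatment. For split sheets and orders at most one, (\ref{chi}) is the rule of \cite{BHV,DW}.

An important example is the universal flux \cite{FMW},
\begin{equation}
\gamma_\lambda=\lambda\left(p^*(\eta-5c_1)-5\nu^*\sigma\right),\qquad \lambda\in{\mathbb Z}+\tfrac12 .
\label{universal}
\end{equation}
If $\ord t_i>0$, then $t_i$ maps $C'$ onto $\sigma(C)$. Since $\sigma\cdot\sigma(C)=-c_1\cdot C$, we get $n_i=\lambda\,\eta\cdot C$ for these sheets. Also $\sum_i\ord t_i=\ord a_5$ by (\ref{local}). Therefore
\begin{equation}
\chi_C(\ten)=\lambda\,(\ord a_5)\ \eta\cdot C .
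\label{conserved}
\end{equation}
With this flux, $\ten$ curves keep their chirality when they merge. This is the counterpart of the conservation of hypermultiplets in \cite{MT15}.

\subsection{Multiple singularities and anomalies}

The total $SU(5)^3$ anomaly vanishes because $c_3(\Lambda^2V)=c_3(V)$. The question is whether the matter on a multiple singularity is anomaly-free without help from other curves. By (I), its anomaly is
\begin{equation}
\chi_C(\ten)-\chi_C(\fbar)=-\sum_im_in_i,\qquad
m_i=\sum_{j\ne i}\ord(t_i+t_j)-\ord t_i .
\label{anomaly}
\end{equation}
We call $C$ \emph{anomaly-free} if this linear form vanishes for all monodromy-invariant $n_i$ with $\sum n_i=0$. The $m_i$ are themselves monodromy-invariant. Taking $n_i=m_i-\frac15\sum_jm_j$, we see that the condition is $m_1=\dots=m_5$.

\begin{claim}{II}
Let $C$ be a matter curve, and let $k$ be the largest order of its fifteen weights. Then $C$ is anomaly-free if and only if $\ord t_i=k$ for at least two values of $i$. Equivalently, the weights of order $k$ enhance $SU(5)$ to $E_6$, $E_7$ or $E_8$.
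\end{claim}

To prove this, fix $\rho>0$. The points of order at least $\rho$ form a subgroup $G_\rho$ of the elliptic curve over the local ring of $C'$. Let $I_\rho$ be the set of $i$ with $t_i\in G_\rho$. Let ${\sf G}_\rho$ be the graph on $\{1,\dots,5\}$ with an edge $ij$ whenever $t_i+t_j\in G_\rho$. Both shrink as $\rho$ grows, and no edge joins $I_\rho$ to its complement. Let $\mu_i(\rho)$ be the valence of the vertex $i$, minus one if $i\in I_\rho$. Then
\begin{equation}
m_i=\int_0^\infty\mu_i(\rho)\,d\rho .
\end{equation}

Suppose $|I_\rho|\ge2$. Since $\sum t_i=0$, there are three possibilities.
\begin{itemize}
\item If $|I_\rho|=2$, there is no edge among the other three vertices, and all $\mu_i=0$.
\item If $|I_\rho|=3$, the other two vertices are joined, and all $\mu_i=1$.
\item If $|I_\rho|=5$, all $\mu_i=3$.
\end{itemize}
These are the $E_6$, $E_7$ and $E_8$ rows of Table 1. Let $k_2$ be the second largest of the five numbers $\ord t_i$. The range $\rho\le k_2$ thus contributes equally to all $m_i$. If $k=k_2$, there is no other contribution, and $C$ is anomaly-free.

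Now let $k>k_2$. If one weight of the $\ten$, say $t_1$, has order greater than $k_2$, then the vertex $1$ is isolated for all $\rho>k_2$. In that range $\mu_1\le0\le\mu_2$, and $\mu_1=-1$ on an interval. Hence $m_1<m_2$.

Otherwise $I_\rho$ is empty for $\rho>k_2$, and the graph ${\sf G}={\sf G}_\rho$ for $\rho$ just above $k_2$ has an edge. If ${\sf G}$ has an isolated vertex, then $m_i$ is smaller there than at the end of an edge. If it has none, we work modulo $G_\rho$. Each connected component consists of points equal to $t$ or $-t$ for some $t\ne0$, and the components have sizes $(2,3)$ or $(5)$.

A component of size two has sum zero and one of size three has sum $\pm t$, so the first case contradicts $\sum t_i=0$. In the second case the sum is again $\pm t$, unless $2t\ne0$ and the signs are distributed as $1+4$. So ${\sf G}$ is a star with four edges, and all later graphs are subgraphs of it. The center then has a larger $m_i$ than the other vertices. This proves (II).

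\section{Anomaly-free multiple singularities}

We now apply (\ref{chi}) to the complete singularities.

\subsection{Enhancement from $SU(5)$ to $SO(12)$}

Here
\begin{equation}
\chi_C(\ten)=n_1,\qquad\chi_C(\fbar)=n_2+n_3+n_4+n_5=-n_1 .
\end{equation}
The anomaly is $2n_1$, which equals $2\lambda\,\eta\cdot C$ for the universal flux. Whenever this curve carries net chirality, other matter curves must cancel its anomaly.

\subsection{Enhancement from $SU(5)$ to $E_6$}

In this case
\begin{equation}
\chi_C(\ten)=\chi_C(\fbar)=n_1+n_2 ,
\end{equation}
so the curve carries full generations. Completeness matters here. For the incomplete singularity with $\ord(a_5,a_4,a_3)=(1,1,0)$, the weights $t_1,t_2$ have order $\frac12$, while $t_1+t_2$ has integer order. By (II) it is not anomaly-free.

\subsection{Enhancement from $SU(5)$ to $E_7$}

Put $N=n_1+n_2+n_3$. The three weights $t_i+t_j$ with $i<j\le3$ contribute $2N$, and $t_4+t_5$ contributes $-N$. Hence
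\begin{equation}
\chi_C(\ten)=\chi_C(\fbar)=N .
\end{equation}

The four incomplete $E_7$ singularities of \cite{MT24} have $\ord(a_5,a_4,a_3)=(1,1,1)$, $(2,1,1)$, $(2,1,2)$ and $(3,1,1)$. In the first, $t_1,t_2,t_3$ have order $\frac13$ and $t_4+t_5$ has order at least one. In the others, the largest $\ord t_i$ is attained only once. All four fail (II), so four-dimensional anomalies single out the complete one.

Asking for three generations fixes the geometry of the curve.

\begin{claim}{III}
Let $S$ be a del Pezzo surface and $C$ a complete $E_7$ curve, with flux $\gamma_\lambda$. Then $|N|=3$ if and only if $|\lambda|=\frac12$ and $C$ is a $(-1)$-curve with $\eta\cdot C=2$. On such a curve, every choice of the $a_k$ vanishes at least to the $E_7$ orders of Table 1.
\end{claim}

By (\ref{conserved}), $N=3\lambda\,\eta\cdot C$. So $|N|=3$ means $|\lambda|=\frac12$ and $|\eta\cdot C|=2$. Since $a_2|_C\ne0$, we have $\eta\cdot C\ge2c_1\cdot C>0$. Hence $\eta\cdot C=2$ and $c_1\cdot C=1$. Since $b_5|_C\ne0$, we have $(\eta-5c_1-3C)\cdot C\ge0$, which gives $C^2\le-1$. Adjunction gives $C^2=2p_a(C)-1$, so $C$ is a smooth rational curve with $C^2=-1$. The converse is immediate.

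For the last statement, a section of a line bundle of degree $-l<0$ on a $(-1)$-curve vanishes along it to order at least $l$. The bundles of $a_5,a_4,a_3$ have degrees $-3,-2,-1$ on $C$. This proves (III).

In six dimensions each $E_7$ point costs five moduli \cite{MT15}, whereas this curve costs none. By the same degree count, $(-1)$-curves with $\eta\cdot C=3$ and $\eta\cdot C=0$ force the $E_6$ and $E_8$ orders of Table 1.

\subsection{Enhancement from $SU(5)$ to $E_8$}

All weights have order one, so
\begin{equation}
\chi_C(\ten)=\sum_in_i=0,\qquad\chi_C(\fbar)=4\sum_in_i=0 .
\end{equation}
A complete $E_8$ curve has no net generation for any flux. Thus $E_7$ is the largest complete enhancement that can supply families in this setting.

We can now compare all four cases with the coset sigma models. Any invariant complex structure on $G/(SU(5)\times U(1)^k)$ selects one member from each conjugate pair of multiplets. The numbers of $\ten$ and $\fbar$ weights in Table 1 are $(1,2)$, $(2,1)$, $(3,4)$ and $(5,10)$. In every such coset spectrum, the net numbers of $\ten$'s and $\fbar$'s therefore have opposite parity. But we found $\chi_C(\fbar)=\pm\chi_C(\ten)$ in all four cases. Hence \emph{no flux on a complete multiple singularity yields the coset spectrum, for any choice of complex structure.}

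\section{Three generations from a rigid $E_7$ singularity}

Let $S$ be a del Pezzo surface with a $(-1)$-curve $C$. The class $\kappa=c_1+C$ is the pullback of the anticanonical class of the surface obtained by contracting $C$. Its degree $d=\kappa^2=c_1^2+1$ ranges from $2$ to $9$. We choose
\begin{equation}
\eta=5c_1+3C=3\kappa+2c_1 ,
\end{equation}
so that $\eta\cdot C=2$. Then $a_5=h^3b_5$, $a_4=h^2b_4$ and $a_3=hb_3$, where
\begin{equation}
b_5\in{\mathbb C},\quad b_4\in H^0(\kappa),\quad b_3\in H^0(2\kappa),\quad a_2\in H^0(3\kappa),\quad a_0\in H^0(3\kappa+2c_1).
\end{equation}
All these linear systems are base-point free. We take these sections, and $f$ and $g$, to be generic.

Since $\kappa$ is trivial near $C$, the coefficients of the cubic (\ref{cubic}) are constant on $C$. Its roots $\tau_i$ are distinct, and $\tau_i$, $\tau_i+\tau_j$ and $\sum\tau_i$ are nonzero. The only $\ten$ curve is $C$. The remaining $\fbar$ curve is
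\begin{equation}
\Gamma:\quad P/h^4=a_0h^2b_5^2-a_2b_3b_5+b_3^2b_4=0,\qquad\Gamma\in|5\kappa| .
\end{equation}
It is disjoint from $C$, and it is smooth by Bertini's theorem.

\begin{claim}{IV}
For any integers $n_1,n_2,n_3$ with odd sum $N$, there is a stable $SU(5)$ bundle $V$ on $Z$ such that
\begin{align}
\cF(V)&=\bigoplus_{i=1}^3\cO_C(n_i-1),\label{F10}\\
\cF(\Lambda^2V)&=\bigoplus_{i<j\le3}\cO_C(n_i+n_j-1)\ \oplus\ \cO_C(-N-1)\ \oplus\ \cO_\Gamma(2\kappa).\label{F5}
\end{align}
Its five-brane class is
\begin{equation}
c_2(Z)-c_2(V)=\sigma_*(7c_1-3C)+a_F\,F,\qquad
a_F=15d+\tfrac14\Big(7-N^2-2\sum_{i=1}^3n_i^2\Big),
\label{fivebrane}
\end{equation}
where $F$ is the fiber class. This class is effective whenever $a_F\ge0$.
\end{claim}

\subsection{The spectral surface and the flux}

The base locus of $|5\sigma+\pi^*\eta|$ is the curve $\sigma(C)$, and varying $a_0$ alone already gives a map with two-dimensional image. By Bertini's theorem, $\Sigma$ is irreducible and is smooth away from $\sigma(C)$. Along $\sigma(C)$ it has three smooth sheets $s=\tau_ih+\cdots$ with distinct tangent planes. Blowing up $\sigma(C)$ therefore gives a smooth normalization $\tS$.

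The surface $\tS$ contains three disjoint copies $C_1,C_2,C_3$ of $C$, along which $p$ is unramified. Put $A=C_1+C_2+C_3=\nu^*\sigma$. Then
\begin{equation}
p^*C=A+D ,
\end{equation}
where $D$ is the double cover $a_0+a_2x=0$ of $C$. It is disjoint from $A$ because $a_2$ has no zero on $C$. It follows that $C_i^2=-1$ and $D^2=-2$.

Adjunction on the blow-up gives $K_{\tS}=\nu^*(5\sigma+\pi^*\eta)-2A$. Hence
\begin{equation}
r=3A+p^*(\eta+c_1)=6p^*\kappa-3D .
\end{equation}
We define
\begin{equation}
\gamma=-\sum_{i=1}^3n_iC_i+\frac N2D,\qquad
\cN=\cO\Big(3p^*\kappa-\sum_{i=1}^3n_iC_i+\frac{N-3}2D\Big).
\label{flux}
\end{equation}
This is a line bundle because $N$ is odd. It satisfies $c_1(\cN)=\frac12r+\gamma$, $p_*\gamma=0$ and $\deg\cN|_{C_i}=\gamma\cdot C_i=n_i$. For $n_1=n_2=n_3=1$, the flux is the universal one with $\lambda=\frac12$.

For stability we use the following theorem \cite[Theorem 7.1]{FMW2}. Suppose that a bundle on $Z$ is regular and semistable with trivial determinant on the generic fiber, and that its spectral cover is irreducible. Then it is stable with respect to $\epsilon H_Z+\pi^*H_S$, for ample $H_Z$ and $H_S$ and small $\epsilon>0$. Our $V$ satisfies these hypotheses.

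\subsection{The spectrum}

Over a small analytic neighborhood of $C$, the surface $\tS$ has four parts, which contain $C_1$, $C_2$, $C_3$ and $D$. Accordingly,
\begin{equation}
V=L_1\oplus L_2\oplus L_3\oplus V_0,\qquad
\Lambda^2V=\bigoplus_{i<j}L_iL_j\ \oplus\ (L_1L_2L_3)^{-1}\ \oplus\ \bigoplus_iL_i\otimes V_0 .
\end{equation}
On the fibers over $C$, each $L_i$ is trivial and the spectral points of $V_0$ avoid the origin. So $V_0$ and $L_i\otimes V_0$ do not contribute near $C$.

Every other summand has the form $L=\cO(t-\sigma)\otimes\pi^*M$. The section $t$ meets $\sigma$ transversally along $C$, because its slope is $\tau_i$, $\tau_i+\tau_j$ or $-\sum\tau_i$. Push forward the sequence
\begin{equation}
0\to L\to L(\sigma)\to L(\sigma)|_\sigma\to0 .
\end{equation}
The result is $0\to M\to M(C)\to R^1\pi_*L\to0$. Since $M(C)=L|_\sigma\otimes K_S$ and $K_S\cdot C=-1$,
\begin{equation}
R^1\pi_*L=\cO_C\big(\deg L|_{\sigma(C)}-1\big).
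\end{equation}
As $\deg L_i|_{\sigma(C)}=n_i$, this proves (\ref{F10}) and the part of (\ref{F5}) supported on $C$. The last summand of (\ref{F5}) and the class (\ref{fivebrane}) are computed in appendix B, which completes the proof of (IV). We also show there that $h^0=h^1=3d+1$ for $\cO_\Gamma(2\kappa)$.

Now take $n_1=n_2=n_3=1$. Then $a_F=15d-2>0$, and (\ref{Leray}) gives the exact charged spectrum:
\begin{equation}
\underbrace{3\cdot\ten\ \oplus\ 6\cdot\fbar\ \oplus\ 3\cdot\five}_{\text{on }C}
\ \oplus\
\underbrace{(3d+1)\cdot(\five\oplus\fbar)}_{\text{on }\Gamma}.
\label{spectrum}
\end{equation}
There is one $\ten$ on each of the three sheets and no $\overline{\ten}$. All the net chirality lies on the $E_7$ curve.

The charged fields of the Kugo--Yanagida model are three $\ten$'s, three $\fbar$'s and one $\five$. Their charges under the $U(1)$ commuting with $SU(5)\times SU(3)$ in $E_7$ are in the ratio $1:2:3$ \cite{KY,M14}. These are the fields on $C$ in (\ref{spectrum}), and they occur with multiplicities $1$, $2$ and $3$. The anomaly $3-3+1$ of the sigma model is thereby replaced by $3\cdot1-3\cdot2+1\cdot3=0$.

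Other choices in (\ref{flux}) give other odd values of $N$, whereas the universal flux gives only multiples of three. In contrast with six dimensions, the number of families is not fixed by the classes of the matter loci, because the separate sheets can support additional flux.

\subsection{The F-theory geometry}

In $B$, the curve $C=\{z=h=0\}$ has normal bundle $\cO(-1)\oplus\cO(-4)$, and $-K_B\cdot C=-3$. Expand a section of $-wK_B$ in powers of $z$. The coefficient of $z^i$ has degree $4i-3w$ on $C$, so it is divisible by $h^{3w-4i}$ when $3w>4i$.

Taking $w=4$ and $w=6$, we see that the coefficients $\hat f$ and $\hat g$ of \emph{any} Weierstrass model over $B$ have multiplicities at least $3$ and $5$ along $C$. The singularity thus persists even if the $SU(5)$ is removed. Forced singularities in codimension two were observed in other bases in \cite{NHC,TW}.

For (\ref{CY4}), the $z^3$ coefficient of $\hat f$ is $a_2$, which has no zero on $C$. At every point of $C$ the multiplicities of $\hat f$, $\hat g$ and the discriminant are therefore $(3,\ge5,9)$, which is the $E_7$ type. On the rest of $S$ we have $a_5\ne0$, and so $\hat f\ne0$. Hence there is no non-minimal point on $S$.

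The simplest example is $S={\bf F}_1$, with $H$ the pullback of a line in ${\mathbb P}^2$. Then $B$ is toric, $\eta=15H-2C$, $d=9$ and $a_F=133$ for the flux $(1,1,1)$. The class $12c_1-\eta=21H-10C$ is very ample, so the curve $g'=0$ can be taken smooth. The second $E_8$ is unbroken at $z=\infty$. The five-brane on $g'=0$ corresponds, as usual, to blowing up that curve in the section $z=\infty$ \cite{MV,DR}, which does not affect $S$.

\section{Conclusions}

We have carried multiple singularity enhancement over to four dimensions. The chirality on a matter curve of any multiplicity is given by (\ref{chi}), and the curve is anomaly-free by itself exactly when its deepest enhancement is exceptional. The coset spectrum does not survive unchanged, but its three-family structure does. It is realized in compact models on an $E_7$ curve that no deformation of the Weierstrass model can remove. This also answers, for these models, the question raised in \cite{MT15} of why the moduli should lie at such a special point.

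These models are not realistic as they stand. They contain at least seven pairs $\five\oplus\fbar$ on $\Gamma$, the curve $C$ has no Yukawa points, and we have not broken $SU(5)$. We have checked stability and the Bianchi identity on the heterotic side, but have not constructed the dual $G$-flux on the singular fourfold. The absence of the coset spectrum is proved only for bundles of the form (\ref{V}), and does not cover orbifold projections such as the one proposed in \cite{M14}.

A natural next step is to look for deformations that generate Yukawa couplings and lift the vector-like pairs while keeping the three families on $C$.

\appendix

\section{Proof of the chirality formula}

Let $W=\Lambda^kV$ with $k=1$ or $2$. For a subset $J\subset\{1,\dots,5\}$ with $k$ elements, write $t_J=\sum_{i\in J}t_i$ and $n_J=\sum_{i\in J}n_i$. We will show that $\chi_C(W)=\sum_Jn_J\ord t_J$.

\medskip\noindent{\it The dual bundle is a regluing of the bundle.}
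Let $V^\dagger$ be the bundle (\ref{V}) built from $\cN^\dagger=\omega_p\otimes\cN^{-1}$, and put $W^\dagger=\Lambda^kV^\dagger$. Let $\iota$ be the inversion of the fibers of $Z$. Over the locus where $\pi$ is smooth, $\cP$ is a line bundle and $\iota^*\cP=\cP^{-1}$. Duality for the finite flat map $q$ then gives $V^\vee\simeq\iota^*V^\dagger$ on this locus. Its complement has codimension two, so the isomorphism extends to $Z$. Since $\pi\circ\iota=\pi$, we obtain $\cF(W^\vee)\simeq\cF(W^\dagger)$.

Write $\cN=\cN^\dagger\otimes{\cal M}$, so that $c_1({\cal M})=2\gamma$. Because $p$ is finite, there is a Zariski cover $\{U_a\}$ of $S$ such that ${\cal M}$ is trivial on each $p^{-1}(U_a)$. Its transition functions $u_{ab}$ are units on $p^{-1}(U_a\cap U_b)$. They act on $V^\dagger$, and hence on $\cF(W^\dagger)$. Regluing $\cF(W^\dagger)$ by these automorphisms gives $\cF(W)$.

\medskip\noindent{\it The change of the Euler characteristic.}
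Let $\cG$ be a pure sheaf supported on $C$, and let $\cG'$ be its regluing by a cocycle of automorphisms $u_{ab}$. Filter $\cG$ by the subsheaves killed by the powers of the ideal of $C$. Every automorphism preserves this filtration, and by purity its quotients $Q$ are torsion-free sheaves on $C$.

Let $\bar Q$ be the pullback of $Q$ to the normalization of $C$, modulo torsion. It is a vector bundle. The difference $\chi(\bar Q)-\chi(Q)$ is a sum of local lengths, so it is unchanged by regluing. Riemann--Roch on the normalization gives
\begin{equation}
\chi(\cG')-\chi(\cG)=\deg{\cal D}.
\label{twist}
\end{equation}
Here ${\cal D}$ is the line bundle whose transition functions are the products $\det(u_{ab})$ of the determinants of $u_{ab}$ on all the $\bar Q$. The function $\det(u)$ depends only on the action of $u$ on the generic stalk of $\cG$. By the Jordan--H\"older theorem, it can be computed from any $u$-stable filtration of that stalk whose quotients are vector spaces over the function field of $C$.

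Taking $\cG=\cF_C(W^\dagger)$, we find $2\chi_C(W)=\deg{\cal D}$. We may also filter the whole of $\cF(W^\dagger)$ by adding the components of its support one at a time. Each quotient is pure and has the same generic stalk as the corresponding $\cF_C(W^\dagger)$. So (\ref{twist}) gives
\begin{equation}
2\sum_C\chi_C(W)=\chi(\cF(W))-\chi(\cF(W^\vee))=2\left(h^1(W)-h^1(W^\vee)\right).
\end{equation}
This is the last statement of (I). It holds whether or not the curves lie in the discriminant of $Z$.

\medskip\noindent{\it The determinant.}
Let $R\subset R'$ be the local rings of $C$ and $C'$, and let ${\mathfrak m}$ be the maximal ideal of $R'$. Base change to $R'$ is flat. It replaces each quotient in a filtration by $e$ copies of itself over the function field of $C'$, and so it raises $\det(u)$ to the power $e$.

The algebra $\cO_{\tS}\otimes R'$ is free of rank five over $R'$, and it embeds in $R'^{\,5}$ through the $\varphi_i$. Consider the ideals $\ker\varphi_1^*\cap\dots\cap\ker\varphi_i^*$. They give a filtration whose quotients are free of rank one, and $u$ acts on the $i$-th quotient as $\varphi_i^*u$. The fibers of $Z$ over $R'$ are smooth, so the construction (\ref{V}) is exact on this filtration. Thus $W^\dagger$ has, over $R'$, a $u$-stable filtration with quotients $\cO(t_J-\sigma)$. On the quotient labeled by $J$, the unit $u$ acts as the scalar $u_J=\prod_{i\in J}\varphi_i^*u$.

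Since $a_5$ and $P$ are nonzero, no $t_J$ vanishes identically. Therefore
\begin{equation}
\pi_*\cO(t_J-\sigma)=0,\qquad R^1\pi_*\cO(t_J-\sigma)\simeq R'/{\mathfrak m}^{\,e\ord t_J}.
\end{equation}
The filtration consequently passes to $R^1\pi_*$, and on $C'$ we obtain
\begin{equation}
\det(u)^e=\prod_J u_J^{\,e\ord t_J}.
\end{equation}
The cocycle $\varphi_i^*u_{ab}$ has degree $2\delta n_i$ on $C'$. Taking degrees gives
\begin{equation}
e\,\delta\deg{\cal D}=\sum_J(e\ord t_J)\,2\delta\,n_J .
\end{equation}
Together with $2\chi_C(W)=\deg{\cal D}$, this proves (\ref{chi}).

\section{The residual curve and the five-brane class}

We use $c_2(Z)=12\sigma\cdot\pi^*c_1+(c_2(S)+11c_1^2)F$ \cite{FMW}. Grothendieck--Riemann--Roch gives
\begin{equation}
c_1(\cF(W))=\pi_*c_2(W)-({\rm rk}\,W)\,c_1 .
\end{equation}
By (\ref{F10}), $c_1(\cF(V))=3C$, so $\pi_*c_2(V)=\eta$. Since $c_2(\Lambda^2V)=3c_2(V)$, it follows that $c_1(\cF(\Lambda^2V))=3\eta-10c_1=4C+5\kappa$.

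\medskip\noindent{\it The sheaf on $\Gamma$.}
We use the description of the $\fbar$ curve by pairs of opposite spectral points, as in \cite{HTTWY}. Let $\cF'$ be the summand of $\cF(\Lambda^2V)$ supported away from $C$. It has class $5\kappa$.

Away from $C$ we have $a_5\ne0$, $c_1=\kappa$ and $\cN=p^*\cO(3\kappa)$. The equation $a_3+a_5x=0$ defines a divisor $T$ in $\pi^{-1}(\Gamma)$, of degree two over $\Gamma$. It lies in $\Sigma$ because $P=0$ on $\Gamma$. The algebra $\pi_*\cO_T$ is generated by $1$ and $y$, so it equals $\cO_\Gamma\oplus\cO_\Gamma(-3\kappa)$.

Applying (\ref{V}) to $\cN|_T$ gives a rank two quotient $V_T$ of $V|_{\pi^{-1}(\Gamma)}$. Since $T$ is linearly equivalent to $2\sigma$ on each fiber, $\det V_T$ is pulled back from $\Gamma$. Restriction to $\sigma$ identifies it:
\begin{equation}
\det V_T=\pi^*\det\pi_*(\cN|_T)=\pi^*\cO_\Gamma(6\kappa-3\kappa).
\end{equation}
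The functor $R^1\pi_*$ is right exact, and $R^1\pi_*\cO_Z=K_S$. So the surjection $\Lambda^2V\to\det V_T$ induces a surjection $\cF'\to\cO_\Gamma(2\kappa)$. Both sheaves have class $5\kappa$, so the kernel is supported at points. It vanishes by purity, and $\cF'=\cO_\Gamma(2\kappa)$.

On the contracted surface, Kodaira vanishing gives $H^0(-3\kappa)=H^1(-3\kappa)=0$. Hence $h^0(\Gamma,2\kappa)=h^0(S,2\kappa)=3d+1$. Since $K_\Gamma=4\kappa|_\Gamma$, also $h^1(\Gamma,2\kappa)=3d+1$.

\medskip\noindent{\it The five-brane class.}
For generic $f$ and $g$, the space $H^4(Z,{\mathbb Q})$ is spanned by $F$ and the curves in $\sigma$. The class $c_2(Z)-c_2(V)$ therefore has the form (\ref{fivebrane}), with horizontal part $12c_1-\eta=7c_1-3C$. This part is effective, because its $h^2$ vanishes and Riemann--Roch gives $\chi(S,7c_1-3C)=28c_1^2-26>0$.

To find $a_F$ we intersect with $\sigma$. We have $c_2(Z)\cdot\sigma=14-2d$ and $\sigma\cdot\sigma_*(7c_1-3C)=10-7d$. Riemann--Roch for $V|_\sigma=p_*\cN$ gives $c_2(V)\cdot\sigma=5-\chi(\cN)$. Hence
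\begin{equation}
a_F=\chi(\cN)+5d-1 .
\label{aF}
\end{equation}

First consider $\pi^*\cO(3\kappa)$ on the singular surface $\Sigma$. We use Serre duality on $Z$ and
\[
\pi_*\cO(5\sigma)=\cO\oplus\bigoplus_{k=2}^5\cO(-kc_1),\qquad \chi(S,mc_1)=1+\tfrac12m(m+1)(d-1).
\]
They give
\begin{equation}
\chi(\Sigma,3\kappa)=\chi(Z,3\kappa)+\chi(Z,5\sigma+2c_1)=3d+(7d-2)=10d-2 .
\end{equation}
As a check, inserting this in (\ref{aF}) gives $15d-3$. That is the value obtained from the formula for $c_2$ in \cite{FMW} at $\lambda=\frac12$.

Next filter $\cO_\Sigma\subset\nu_*\cO_{\tS}$ by the order of vanishing along $\sigma(C)$, whose conormal bundle in $Z$ is $\cO_C(1)^2$. In order zero the inclusion is $\cO_C\subset\cO_C^3$, and in order one it is $\cO_C(1)^2\subset\cO_C(1)^3$. In higher orders it is an isomorphism, since the three slopes are distinct. The quotient thus has Euler characteristic $2+2=4$. As $\kappa$ is trivial near $C$, we get $\chi(\tS,3p^*\kappa)=10d+2$.

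For $n_1=n_2=n_3=1$ we have $\cN=\cO(3p^*\kappa-A)$, so $\chi(\cN)=10d-1$. For general $n_i$, we have $\gamma\cdot p^*c_1=0$, and Riemann--Roch on $\tS$ shows that $\chi(\cN)-\frac12\gamma^2$ does not depend on $\gamma$. Here $\gamma^2=-\sum n_i^2-\frac12N^2$, which equals $-\frac{15}2$ at $n_i=1$. Therefore
\begin{equation}
a_F=15d-2+\tfrac12\left(\gamma^2+\tfrac{15}2\right),
\end{equation}
which is (\ref{fivebrane}).

\end{document}
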